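\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{Lemma}{Lemma}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{OP}{Open Problem}

\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\var}{\mathrm{var}}
\newcommand{\bk}{\bar\kappa}
\def\proof{\par\noindent{\bf Proof.\ }}
\def\proofof#1{\par\medskip\noindent{\bf Proof of #1.\ }}
\def\eop{\hfill$\Box$\par\medskip}

\begin{document}

\title{Critical behavior of percolating paths\\ through random points}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $c(\delta)$ be the limiting average edge-length of the shortest cycle through a proportion $\delta$ of the points of a Poisson process in $\Reals^d$, and let $T_m$ be the length of the shortest path from the origin through $m$ of the points. For every $d\ge2$ we prove that
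(i) $c(\delta)-c(0+)$ is bounded below by a power of $\delta$;
(ii) $\var(T_m)=O(m/\log m)$;
(iii) the diameter of the optimal path exceeds $m^{1/d}$ by a power of $m$;
(iv) subcritical cycles have at most logarithmic size.
Results (i), (ii) and (iv) answer questions of Aldous and Krikun. The main argument combines a small contraction of space with the van den Berg--Kesten inequality.
\end{abstract}

\section{Introduction}

Let $\xi$ be a Poisson process of unit intensity in $\Reals^d$, where $d\ge2$. Imagine a traveler who must visit many points of $\xi$ but may choose which ones. Aldous and Krikun \cite{AK} showed that four definitions of the best achievable distance per point give the same constant $c_*>0$. They proposed viewing $c_*$ as the critical value of a percolation process in which the average step, rather than the longest step, is constrained.

That viewpoint raises the standard questions of percolation theory. How does the density of the percolating object vanish as the critical value is approached from above? What happens at the critical value? How small are subcritical objects? Versions of all three were left open in \cite{AK}, whose results even allow $c_*$ to be achieved by a path of positive density. Theorem \ref{T1} gives a quantitative answer to each, in every dimension.

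The difficulty is that a point can be counted only once. Two good paths therefore cannot in general be joined into a good path, so there is no triangle inequality. An optimal path also has no prescribed direction, and might fill a region of space.

Here is the idea behind our main estimate. Suppose a nearly optimal path has density $\delta$ in a cube of volume $V$, and cut it into $\delta V/k$ stretches of $k$ points. Contracting space by a factor $1-s$ shortens each stretch by about $sk$, at a cost in probability of about $e^{-s^2V}$. The stretches are disjoint, so the van den Berg--Kesten inequality shares this cost among them, leaving about $e^{-s^2k/\delta}$ for each. Thus stretches that beat $c_*k$ by nearly $\sqrt k$ are typical in the \emph{uncontracted} process. Stringing them together contradicts the definition of $c_*$, provided that moving a distance $k^{1/d}$ from one to the next costs much less than $\sqrt k$. For $d\ge3$ straight segments will do. In the plane we need a renormalization argument, which shows that the net cost of moving a distance $r$ is $O(r^\theta)$ for some $\theta<1$.

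\section{The main theorem}

Place $n$ independent uniform points in a cube of volume $n$, and let $L(n,m)$ be the length of the shortest cycle through $m$ of them. Let $T_m$ be the length of the shortest path from the origin through $m$ distinct points of $\xi$. We use the following results from \cite[Theorem 1 and Lemma 3]{AK}. For $0<\delta\le1$,
\[ L(n,\lceil\delta n\rceil)/(\delta n)\to c(\delta)\quad\mbox{in probability,}\]
and the same limit holds for a proportion $\delta$ of the points of $\xi$ in a large cube. The function $c$ is continuous and non-decreasing, $\delta c(\delta)$ is convex, $c_*:=c(0+)$ is positive, and
\begin{equation}\label{lln}
T_m/m\to c_*\quad\mbox{in probability.}
\end{equation}

\paragraph{Question 1} \emph{Above the critical value.} Open Problem 1 of \cite{AK} asks for a proof that $c(\delta)-c_*\asymp\delta^\alpha$ for some $\alpha$, or else for bounds on $\alpha$.

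\paragraph{Question 2} \emph{At the critical value.} Open Problem 4 asks, in the plane, for a proof that $\var(T_m)\asymp m^{2/3}$, or else that $\var(T_m)=o(m)$.

\paragraph{Question 3} \emph{Below the critical value.} Open Problem 5 asks whether $L(n,m)/m\to c_*$ when $m=o(n)$ grows faster than every power of $\log n$.

\begin{Theorem}\label{T1}
Let $d\ge2$.
\begin{itemize}
\item[(a)] There are $A,C<\infty$ such that
\[ c(\delta)-c_*\ge\delta^A/C,\qquad 0<\delta\le1 .\]
For $d\ge3$ one may take any $A>4d/(d-2)$.
\item[(b)] There is $C<\infty$ such that $\var(T_m)\le Cm/\log m$ for all $m\ge2$.
\item[(c)] There is $a>0$ such that, with probability tending to $1$, the path attaining $T_m$ has diameter at least $m^{1/d+a}$.
\item[(d)] If $m_n/n\to0$ and $m_n/\log n\to\infty$, then $L(n,m_n)/m_n\to c_*$ in probability.
\end{itemize}
\end{Theorem}

\subsection{Discussion}

Part (a) says that a path of average edge-length $c_*+\eps$ can visit only a proportion $O(\eps^{1/A})$ of the points. So the analog of the percolation function is H\"older continuous at the critical value. By convexity of $\delta c(\delta)$ it follows that $c$ is strictly increasing, which is Open Problem 2 of \cite{AK}. Parts (b) and (c) are deduced from (a), and they use its polynomial rate.

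The theorem settles Question 3 and the second alternatives in Questions 1 and 2. It does not settle the first alternatives, and we have not computed a value of $A$ in the plane. The natural next steps are the following.

\begin{OP}
Show that $\log(c(\delta)-c_*)/\log\delta$ converges as $\delta\downarrow0$.
\end{OP}
\begin{OP}
Show that $\var(T_m)=O(m^{1-a})$ for some $a>0$.
\end{OP}

\subsection{Related models and methods}

Much more is known in the mean-field model. Aldous \cite{Al} predicted a scaling exponent there, and Ding \cite{Di} studied the critical window. Ding and Goswami \cite{DG} showed that the density at distance $\eps$ above the critical value is in fact $\exp(-\Theta(\eps^{-1/2}))$. See A\"{\i}d\'ekon and Hu \cite{AH} for sharp asymptotics. These works rely on a tree-like structure which $\Reals^d$ lacks.

For first passage percolation the bound $n/\log n$ on the variance is due to Benjamini, Kalai and Schramm \cite{BKS}. It was extended to general weights in \cite{DHS} and to a model on Poisson points in \cite{BDG}. Section \ref{sec-var} uses the averaging device of \cite{BKS} and a binary encoding as in \cite{DHS,BDG}. The input special to our model is that the optimal path is sparse, which is nearly automatic for a geodesic. Power savings are now known for rotationally invariant first passage percolation \cite{BSS,AB}. They concern random metrics and do not cover $T_m$.

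Several other ingredients are classical. The decomposition into bridges comes from the work of Hammersley and Welsh on self-avoiding walks \cite{HW}, and the patching of paths from Karp \cite{Ka}. Perturbing the disorder by an amount of order $(\mbox{volume})^{-1/2}$ is the idea behind \cite{CCFS,AW}.

\section{Proofs}

Section \ref{sec-routes} collects tools and proves (d). Section \ref{sec-key} contains the main estimate. From it we obtain (a) for $d\ge3$ in section \ref{sec-d3}, and for $d=2$ in sections \ref{sec-travel} and \ref{sec-d2}. Parts (c) and (b) are proved in sections \ref{sec-sparse} and \ref{sec-var}.

Throughout, $C$ is a large constant depending only on $d$, which may change from line to line. We write $\Lambda=[0,V^{1/d}]^d$. The abbreviation \emph{w.h.p.} means with probability tending to $1$ as $V\to\infty$, all other parameters being fixed.

\subsection{Routes and bridges}\label{sec-routes}

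A \emph{route} $\pi$ is a finite polygonal line together with a set of points of $\xi$ on it, called its \emph{stops}. Each stop is attached to one passage of the line. Write $\ell(\pi)$ for the length and $|\pi|$ for the number of stops. The \emph{excess} of $\pi$ is
\[ H(\pi)=\ell(\pi)-c_*|\pi| ,\]
and its \emph{gain} is $-H(\pi)$. Routes are \emph{disjoint} if they have no common stop. A route can be cut anywhere into disjoint routes, and the excess is additive.

The \emph{level} of a point is its first coordinate, and the \emph{width} of a route is the range of its levels. A \emph{bridge} is a route whose level is smallest at one end, its \emph{start}, and largest at the other, its \emph{finish}. In the optimization problems below we may straighten routes between stops, so optimizers exist by compactness.

\begin{Lemma}\label{Ldet}~
\begin{itemize}
\item[(a)] {\bf [Decomposition]} For $w>0$, any route $\pi$ can be cut into at most $\ell(\pi)/w$ bridges of width greater than $w$ and at most two \emph{narrow} pieces of width at most $w$. If $\pi$ is not narrow, one of the bridges has the same width as $\pi$. A narrow piece can be prolonged to a bridge, inside its bounding box, by adding length at most $2w$.
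\item[(b)] {\bf [Patching]} Suppose some portions of a route, carrying no stops, run along the edges of a finite graph. The route can be rearranged, keeping its ends and all its other portions, so as to use each edge at most twice.
\item[(c)] Any $N$ points in a cube of side $r$ lie on a connected graph in the cube of length at most $CrN^{1-1/d}$. If they are on the boundary, length $CrN^{1-1/(d-1)}$ suffices.
\end{itemize}
\end{Lemma}
\proof
(a) If $\pi$ is not narrow, cut it at a lowest and at a highest level. The middle piece is a bridge, and each outer piece has an extreme level at its cut end. If such a piece is not narrow, cut it at its opposite extreme. This gives a bridge of width greater than $w$ and a remainder of the same kind. Repeat. To prolong a narrow piece, join one end to its lowest level and the other to its highest.

(b) Deleting two copies of an edge used at least three times preserves connectivity and the parity of all degrees. Apply Euler's theorem.

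(c) This is \cite[Lemma 2(a)]{AK}, applied to the cube or to its faces.
\eop

We use the van den Berg--Kesten (BK) inequality \cite{BK} in its Poisson form \cite{vdB}: for increasing events depending on a bounded region, the probability that they are witnessed by pairwise disjoint subsets of $\xi$ is at most the product of their probabilities. Our witnesses will be the sets of stops of disjoint routes.

\begin{Lemma}[concentration]\label{Lconc}
Let $X$ be the supremum of $b|\pi|-\ell(\pi)$ over routes with at most $k$ stops whose line belongs to a given nonempty family in a bounded region. Then
\[ P(|X-EX|\ge t)\le2\exp\bigl(-\min(t,t^2/k)/C\bigr),\]
where $C$ depends only on an upper bound for $b>0$.
\end{Lemma}
\proof
Deleting a point of $\xi$ lowers $X$ by at most $b$, and there are at most $k$ points whose deletion changes $X$. Put $f=e^{uX}$ with $|u|\le1$. The modified logarithmic Sobolev inequality \cite{Wu}, written using Mecke's formula, gives
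\[ \mathrm{Ent}(f)\le E\sum_{y\in\xi}\frac{(f(\xi)-f(\xi\setminus y))^2}{f(\xi\setminus y)}\le Cku^2\,Ef .\]
Integrating in $u$ gives $Ee^{u(X-EX)}\le e^{Cku^2}$, and Markov's inequality finishes the proof.
\eop

\begin{Lemma}[concatenation]\label{Lcat}
Let $\pi$ be a random bridge in a bounded region, starting at the origin, with integrable length. Suppose its finishing level $\tau$ is a stopping time for the filtration generated by $\xi\cap\{0<x_1\le t\}$, and that $\pi$ is determined at time $\tau$. Then $EH(\pi)\ge0$.
\end{Lemma}
\proof
Repeat the construction from the finish of $\pi$, and so on. By the strong Markov property we obtain disjoint bridges which are i.i.d.\ up to translation. The first $j$ of them form a route from the origin with $(E|\pi|+o(1))j$ stops and length $(E\ell(\pi)+o(1))j$. Now use \eqref{lln} and the monotonicity of $T_m$.
\eop

\begin{Lemma}\label{Ltail}
Fix a unit cube and $t>0$.
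\begin{itemize}
\item[(a)] The probability that some bridge starting in the cube has at most $k$ stops and gain at least $t$ is at most $Ck^d\exp(-t^2/(Ck))$.
\item[(b)] The probability that some route starting in the cube has at most $m$ stops and gain at least $t$ is at most $Cm^{2d+1}\exp(-t^3/(Cm^2))$.
\end{itemize}
\end{Lemma}
\proof
(a) We may assume $t\le c_*k$. Such a bridge has length at most $c_*k$. At bounded cost it can be prolonged to a bridge between one of $Ck^d$ pairs of lattice points. For each pair the best gain has mean at most $0$ by Lemma \ref{Lcat}, and Lemma \ref{Lconc} applies.

(b) Apply Lemma \ref{Ldet}(a) with $w=t/8$ and prolong the narrow pieces. We get $J\le Cm/t$ bridges of total gain at least $t/2$. If they have $k_1,\dots,k_J$ stops, then $\sum\sqrt{k_i}\le\sqrt{Jm}$. So some bridge with $k_i\ge1$ has gain at least $\frac t2\sqrt{k_i/(Jm)}$. Sum the bound (a) over $Cm^d$ starting cubes and $m$ values of $k_i$.
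\eop

Taking $m=\lceil2V\rceil$ and $t=V^{3/4}$ shows that, w.h.p.,
\begin{equation}\label{nogain}
\mbox{every route within a fixed distance of $\Lambda$ has gain at most $V^{3/4}$.}
\end{equation}

\proofof{Theorem \ref{T1}(d)}
Write $m=m_n$. Conditioning $\xi$ to have $n$ points in the cube multiplies probabilities by at most $C\sqrt n$. So by Lemma \ref{Ltail}(b),
\[ P\bigl(L(n,m)\le(c_*-\eps)m\bigr)\le Cn^{3/2}m^{2d+1}e^{-\eps^3m/C}\to0 .\]
For the other direction fix $\delta<1$. A subcube of volume $m/\delta$ contains $(1+o(1))m/\delta$ uniform points. By continuity of $c$, with probability tending to $1$ it contains a cycle through $m$ points of length $(c(\delta)+o(1))m$. Let $\delta\downarrow0$.
\eop

\subsection{Families of disjoint bridges}\label{sec-key}

Let $Q_r=[3r,4r]\times[0,r]^{d-1}$. For $y\in Q_r$, a \emph{link} to $y$ is a bridge from $0$ to $y$ which stays within distance $10dr$ of the origin and whose stops all have level less than $y_1$. Put
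\[ \phi(r)=E\sup_{y\in Q_r}\ \min\{H(\pi):\pi\mbox{ is a link to }y\} .\]
In this section we fix $0<\theta\le1$ such that
\begin{equation}\label{steer}
\phi(r)\le Cr^\theta,\qquad r\ge1 .
\end{equation}
Straight segments show that $\theta=1$ is allowed.

The next lemma says that a gain larger than the cost of a link cannot be almost certain. What matters is that the exponent is \emph{linear} in the gain, even for gains well below $\sqrt k$.

\begin{Lemma}\label{Lkey}
Let $k\ge2$, $1\le r\le k$ and $g\ge\max(1,4\phi(r))$. Call a bridge \emph{good} if it starts in $Q_r$, has at most $k$ stops and has gain at least $g$. There is a number $b$ such that each of the events
\[ \{\mbox{some good bridge finishes at a level}\le b\},\quad
   \{\mbox{some good bridge finishes at a level}>b\} \]
has probability at most $e^{-\lambda g}$, where $\lambda=1/(C\sqrt k\log k)$.
\end{Lemma}
\proof
Write $D=\sqrt k\log k$. If $g$ exceeds a large constant times $D$, Lemma \ref{Ltail}(a) gives the result. So assume $g\le CD$, and take $\lambda$ small enough that $e^{-\lambda g}\ge1/2$. We may also assume that a good bridge exists with probability more than $1/2$.

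Let $b$ be the least integer for which the second event has probability at most $1/2$. With probability more than $1/2$, some good bridge finishes above level $b-1$. Round up the coordinates of its finish. There are at most $Ck^d$ possible results. Hence there is a lattice point $y$ with $y_1\ge b$ such that the best gain $X$ of a bridge from $Q_r$ to $y$ with at most $k$ stops satisfies $P(X\ge-\sqrt d)\ge k^{-d}/C$. Lemma \ref{Lconc} gives first $EX\ge-CD$, and then
\begin{equation}\label{fallback}
E[X;F]\ge-CD\,P(F)-\tfrac14\quad\mbox{for every event }F .
\end{equation}

Now build a bridge from the origin. If the first event occurs, take a good bridge with the lowest finishing level. Otherwise take the bridge attaining $X$. In either case precede it by the best link to its start. Since $y_1\ge b$, the finishing level is a stopping time and Lemma \ref{Lcat} applies. Let $q$ be the probability that the first event fails. By \eqref{fallback},
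\[ 0\ge(1-q)g-CDq-\tfrac14-\phi(r) .\]
So $q(g+CD)\ge g/2$, and therefore $q\ge\lambda g$.
\eop

\begin{Proposition}\label{Pkey}
Let $k\ge2$ and $k^{-d/2}\le s\le1/2$. W.h.p., every family of $N$ disjoint bridges in $\Lambda$, with at most $k$ stops each and $M$ stops in all, has total excess at least
\[ c_*sM-Cs^{-2\theta/d}N-Cs^2V\sqrt k\log^3k .\]
\end{Proposition}
\proof
Put $r=s^{-2/d}$ and $g_0=\max(1,4\phi(r))\le Cs^{-2\theta/d}$. For $g\ge g_0$, let $N_g$ be the largest number of disjoint bridges in $\Lambda$ having at most $k$ stops and gain at least $g$. Cover $\Lambda$ by translates of $Q_r$. Lemma \ref{Lkey} sorts these bridges into $J\le4s^2V$ classes, each of which is nonempty with probability at most $e^{-\lambda g}$. By the BK inequality, the probability of finding $n_i$ bridges in class $i$ for every $i$, all disjoint, is at most $\exp(-\lambda g\sum n_i)$. Summing over $(n_i)$,
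\begin{equation}\label{ld}
P(gN_g\ge t)\le e^{-\lambda t/2}(1-e^{-\lambda g/2})^{-J}\le\exp(-\lambda t/2+Cs^2V\log k).
\end{equation}

The contracted process $\xi'=(1-s)\xi$ is Poisson with intensity $(1-s)^{-d}$. On $\Lambda$, its density with respect to the law of $\xi$ has second moment $\exp(((1-s)^{-d}-1)^2V)$. So by Cauchy--Schwarz
\[ P(\xi'\in F)\le e^{Cs^2V}P(\xi\in F)^{1/2} \]
for every event $F$ depending on $\Lambda$. Take $t$ to be a large constant times $s^2V\sqrt k\log^2k$. By \eqref{ld}, w.h.p.\ the process $\xi'$ satisfies $gN_g\le t$ for each of the $O(\log k)$ values $g=2^ig_0\le c_*k$.

On this event, contract the given family and sort its members dyadically by their gain in $\xi'$. This gives
\[ c_*M-(1-s)\sum\ell(\pi)\le g_0N+Ct\log k .\]
Divide by $1-s$ and rearrange.
\eop

\subsection{The lower bound on $c(\delta)$ for $d\ge3$}\label{sec-d3}

We begin with a construction used in all dimensions. Let $\delta$ be small and $\eps=c(\delta)-c_*$, and let $1\le w\le K$ be parameters, with $K$ an integer. W.h.p.\ $\Lambda$ contains a route $\Pi$ with
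\begin{equation}\label{Pi}
|\Pi|=(\delta+o(1))V,\qquad H(\Pi)=(\eps\delta+o(1))V,\qquad\ell(\Pi)\le C\delta V .
\end{equation}
Cut $\Pi$ into at most $2\delta V/K$ sections of at most $K$ stops, and apply Lemma \ref{Ldet}(a) to each. This cuts $\Pi$ into at most $C\delta V/w$ \emph{pieces}, of which at most $4\delta V/K$ are narrow. Prolonging the narrow ones turns every piece into a bridge in $\Lambda$, at total cost at most $8\delta Vw/K$.

\proofof{Theorem \ref{T1}(a) for $d\ge3$}
Fix $p>2(d+2)/(d-2)$ and $q>p+1$. Take $w=\delta^{-p}$ and $K=\lceil\delta^{-2q}\rceil$. Pieces with at most $w/C$ stops carry at most half the stops. So there is a power of two $k\in[w/C,2K]$ such that the pieces with between $k/2$ and $k$ stops carry $M\ge\delta V/(C\log K)$ stops. Their number is $N\le C\delta V/k$.

The rest of $\Pi$ consists of at most $N+1$ routes. Lemma \ref{Ldet}(b,c) joins them into one route, so by \eqref{nogain} their total gain is at most $CV(\delta/k)^{1-1/d}+o(V)$. Apply Proposition \ref{Pkey} to the selected pieces, with $\theta=1$ and $s=\delta k^{-1/2}\log^{-5}K$. By the choice of $p$, the quantity $ks^{1+2/d}$ grows at least like a power of $1/\delta$; in particular $s\ge k^{-d/2}$. Dividing by $\delta V$, we obtain
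\[ \eps+o(1)\ \ge\ \frac{s}{C\log K}-\frac{Cs}{\log^2K}-\frac{Cs^{-2/d}}k-\frac{C(k/\delta)^{1/d}}k-\frac{8w}K .\]
As $\delta\downarrow0$, each negative term becomes small compared with the first term. This is clear for the second term. For the third it follows from the growth of $ks^{1+2/d}$. The fourth is bounded by a constant times the third, since $s^2\le\delta/k$. For the fifth it follows from $q>p+1$.

Hence $\eps\ge\delta^{1+q}/(C\log^6K)$ for small $\delta$, and $1+q$ can be taken arbitrarily close to $4d/(d-2)$. Monotonicity of $c$ covers the remaining $\delta$.
\eop

\subsection{Cheap travel in the plane}\label{sec-travel}

In this section and the next, $d=2$. Let $\Diamond(x,y)$ be the open rhombus with diagonal $xy$ and angles $60^\circ$ at $x$ and $y$. Let $Z(x,y)$ be the positive part of the least excess of a route from $x$ to $y$ with stops in $\Diamond(x,y)$. By rotation invariance we may define
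\[ \kappa(r)=\|Z(x,y)\|_2,\qquad|x-y|=r .\]
Clearly $Z(x,y)\le|x-y|$. The function $\kappa$ is subadditive, because the rhombi on two parts of a segment are disjoint and lie in the rhombus on the whole.

\begin{Proposition}\label{Ptravel}
There is $\theta<1$ such that $\kappa(r)\le Cr^\theta$ and $\phi(r)\le Cr^\theta$ for all $r\ge1$.
\end{Proposition}

This comes from iterating the following lemma. Put $\nu=1/50$.

\begin{Lemma}\label{Lstep}
There are constants $B>1$ and $\beta<1$ with the following property. Suppose $R\ge1$, $\tau\ge R^{-1/2}$, and $\kappa(r)\le\tau r(R/r)^\nu$ for all $r\le R$. Then $\kappa(BR)\le\beta\tau BR$.
\end{Lemma}

\proofof{Proposition \ref{Ptravel}}
Choose $0<\nu'\le\nu$ with $\beta\le B^{-\nu'}$. The bound $\kappa(r)\le Br^{1-\nu'}$ holds for $r\le B$. If it holds up to some $R\ge1$, then Lemma \ref{Lstep} with $\tau=BR^{-\nu'}$ gives it at $BR$. So it holds for all $r$.

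To bound $\phi(r)$ for large $r$, it suffices up to a bounded cost to construct links to the $O(r^2)$ lattice points within distance $2$ of $Q_r$. Divide the segment from $0$ to such a point into $\lceil\sqrt r\rceil$ equal parts, and use the best route in the rhombus on each part. The excess is at most a sum of independent variables in $[0,C\sqrt r]$ whose total mean is at most $Cr^{1-\nu'/2}$. Hoeffding's inequality gives $\phi(r)\le Cr^{1-\nu'/2}+Cr^{3/4}\sqrt{\log r}$.
\eop

\proofof{Lemma \ref{Lstep}}
We will show that if travel does not become cheaper at the next scale, then $c_*$ is subcritical.

Put $\bk(r)=\tau r\max(1,R/r)^\nu$. By subadditivity $\kappa\le2\bk$ everywhere, and $\kappa(h)\le\tau h$ when $h$ is a multiple of $R$. Let $L$ be a large integer constant, chosen at the end, and put
\[ w=LR,\qquad W=100w .\]
No constant $C$ below depends on $L$, $R$ or $\tau$. For $0<h\le W$, let $Y(h)$ be the positive part of the least excess of a route from $0$ to $(h,0)$ with stops in the rectangle $(0,h)\times[-W,W]$. Then $Y(h)\le Z(0,(h,0))$.

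Suppose that $EY(h)\le(1-L^{-10})\tau h$ for some $h\le W$. Along the diagonal of a rhombus of length $BR$, place a row of translates of the rectangle, leaving a distance between $2W$ and $3W$ at each tip. Cross those two gaps using smaller rhombi. The copies of $Y(h)$ are independent, and $\var\,Y(h)\le4\bk(h)^2\le4\tau^2hW$. So
\[ \kappa(BR)\le(1-L^{-10})\tau BR+2\tau\sqrt{BRW}+12\tau W ,\]
which proves the lemma if $B$ is large in terms of $L$. It remains to derive a contradiction from the assumption
\begin{equation}\label{nodrop}
EY(h)>(1-L^{-10})\tau h\quad\mbox{for all }0<h\le W .
\end{equation}
In this proof bridges may be horizontal or vertical. By symmetry it is enough to estimate horizontal ones.

\medskip\noindent\emph{Step 1: fixing the ends of a bridge.}
Let $S$ be a square of side at most $4w$. Let $Q,Q'\subset S$ be squares of side $\zeta$, the center of $Q'$ having level $D\ge0$ more than that of $Q$. Let $p$ be the probability that $S$ contains a bridge starting in $Q$ and finishing in $Q'$ with excess at most $H_0$. Let $t\ge2\bk(4\zeta)$ and $h=2D+8\zeta$. We claim that with probability at least
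\begin{equation}\label{glue}
p^2\bigl(1-2\bk(4\zeta)/t\bigr)^4
\end{equation}
some route admissible for $Y(h)$ has excess at most $2H_0+4t$.

Let $x$ be the point $2\zeta$ to the left of the center of $Q$, and $y$ the point $2\zeta$ to the right of the center of $Q'$. Among the bridges in question take one whose finish $v$ is leftmost. The rhombus $\Diamond(v,y)$ lies to the right of $v$, where the process is still unexplored. So $Z(v,y)\le t$ with conditional probability at least $1-2\bk(4\zeta)/t$.

Next consider all bridges from $Q$ to $y$ with excess at most $H_0+t$ which stay within vertical distance $W$ of $x$. Take one whose start is rightmost, and join it to $x$ in the same way. We get a bridge from $x$ to $y$ of excess at most $H_0+2t$, with probability at least the square root of \eqref{glue}. The mirror image of this event in the vertical line through $y$ is independent of it. The claim follows.

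\medskip\noindent\emph{Step 2: three facts about bridges.}
Let $S$ be a square of side $\sigma\le4w$.

(i) \emph{With probability at least $7/8$, every bridge in $S$ has gain at most $C\bk(\sigma)$.}
Suppose a horizontal bridge of gain at least $g$ exists with probability at least $1/16$. Use Step 1 with $Q=Q'=S$, $H_0=-g$ and $t=4\bk(4\sigma)$. The least excess of a route admissible for $Y(8\sigma)$ is then at most $4t-2g$ with probability at least $1/C$, and it is always at most $Z(0,(8\sigma,0))$. Its mean is nonnegative by Lemma \ref{Lcat}. Hence $g\le C\bk(\sigma)$.

(ii) \emph{Let $0<\eta<1$ and $n=\lceil C(\bk(\sigma)/(\eta\tau\sigma))^4\rceil$. With probability at least $7/8$, the square $S$ contains at most $16n^5$ disjoint bridges of width greater than $\eta\sigma$ and excess at most $0$.}
Divide $S$ into squares of side $\zeta=\sigma/n$, and classify the horizontal bridges by the pair $(Q,Q')$ containing their ends. Only pairs with $D\ge\eta\sigma/2$ occur. Suppose some class has $p\ge1-n^{-1/2}$. Use Step 1 with $H_0=0$ and $t=n^{1/2}\bk(4\zeta)\le4n^{\nu-1/2}\bk(\sigma)$. By Cauchy--Schwarz,
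\[ EY(h)\le4t+(10n^{-1/2})^{1/2}\cdot2\bk(h)\le Cn^{-1/4}\bk(\sigma).\]
Since $h\ge\eta\sigma$, this contradicts \eqref{nodrop} if the constant defining $n$ is large. So by the BK inequality, the largest number of disjoint bridges in any one class has mean at most $n^{1/2}$. Counting both directions, there are at most $2n^4$ classes. Apply Markov's inequality.

(iii) \emph{Let $\sigma=3w$. With probability at least $1-C/L$, every bridge in $S$ of width $b>100R$ has excess at least $\tau b/4$.}
Divide $S$ into squares of side $\zeta=R$, so that only pairs with $D\ge100R$ matter. Use Step 1 with $H_0=\tau(D+R)/4$ and $t=16\tau R$. It shows that $X=Y(h)/(\tau h)$ is at most $2/3$ with probability at least $p^2/16$. Now $h$ is a multiple of $R$, so $EX^2\le1$. By \eqref{nodrop},
\[ p^2/144\le E(1-X)^2\le2(1-EX)\le2L^{-10}.\]
Sum the resulting bound on $p$ over the $O(L^4)$ classes.

\medskip\noindent\emph{Step 3: gains of arbitrary routes.}
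Let $G(\sigma)$ be the largest gain of a route in a square of side $\sigma$. Let $\Gamma(\sigma)$ be the least $\Gamma\ge1$ with $P(G(\sigma)>\Gamma)\le1/2$. A route of gain more than $j(\Gamma+c_*)$ contains $j$ disjoint routes of gain more than $\Gamma$. So the BK inequality gives
\begin{equation}\label{Gtail}
P(G(\sigma)>t)\le2\exp\bigl(-t/(C\Gamma(\sigma))\bigr).
\end{equation}
Apply Lemma \ref{Ldet}(a) in one direction, and then to the narrow pieces in the other direction. This cuts any route in $S$ into bridges of width greater than $\eta\sigma$ and at most four pieces that fit in squares of side $\eta\sigma$. Each of the four lies in one of $C\eta^{-2}$ fixed squares of side $2\eta\sigma$. By \eqref{Gtail}, with probability at least $3/4$ none of these squares contains a route of gain more than $C\log(2/\eta)\Gamma(2\eta\sigma)$. Combining this with (i) and (ii), and using $21\nu<1/2$, we get for $\sigma\le4w$
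\[ \Gamma(\sigma)\le C\log(2/\eta)\,\Gamma(2\eta\sigma)+C\eta^{-20}\psi(\sigma),
\qquad\psi(\sigma):=\tau\sqrt{\sigma\max(\sigma,R)} .\]
Fix $\eta$ so that $C\log(2/\eta)\sqrt{2\eta}\le1/2$. We have $\psi(2\eta\sigma)\le\sqrt{2\eta}\,\psi(\sigma)$ and $\psi(\sigma)\ge\sqrt\sigma$, and $\Gamma$ is bounded on $[2\eta,1]$. Induction gives $\Gamma\le C\psi$ on $[2\eta,4w]$. In particular $\Gamma(200R)\le C\tau R$.

\medskip\noindent\emph{Step 4: the contradiction.}
Let $S$ have side $3w$, and let $u$ be a large constant times $\tau R\log L$. By Step 3, outside an event of probability $C/L$, the conclusion of (iii) holds and every route in $S$ that fits in a square of side $100R$ has gain at most $u/4$. Decompose routes as in Step 3, now with threshold $100R$, beginning with the direction of greater extent. Outside the exceptional event, every route in $S$ has excess at least $-u$. Moreover, the least excess $\Xi$ of a route in $S$ with horizontal or vertical extent at least $w$ satisfies $\Xi\ge\tau w/4-u$.

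Thus $\Gamma(3w)\le u$. By \eqref{Gtail} we have $Ee^{2\lambda G(3w)}\le C$ for some $\lambda=1/(Cu)$. Cauchy--Schwarz now gives
\[ Ee^{-\lambda\Xi}\le Ce^{-L/(C\log L)}+CL^{-1/2}<1/100 \]
once $L$ is large enough. This fixes $L$. By dominated convergence, $Ee^{-\lambda\Xi'}<1/100$ for some $\eps>0$, where $\Xi'$ is defined like $\Xi$ but with $H'(\pi)=H(\pi)-\eps|\pi|$. Consequently
\[ \sum_{j\in\mathbb Z}e^{-j}P(\lambda\Xi'\le j)\le1/50 .\]

Cut a route $\pi$ from the origin each time it reaches sup-norm distance $w$ from the previous cut, adding length at most $w$ to complete the last piece. If there are $n$ pieces $\pi_i$, there are at most $9^n$ possibilities for the squares of the $w$-grid in which they start. Each piece lies in the concentric square of side $3w$. Apply the BK inequality, and sum over these possibilities and over the integers $\lceil\lambda H'(\pi_i)\rceil$. The probability that some route with $n$ pieces has $\lambda H'\le-x$ is at most $(9e/50)^ne^{-x}$. So $H'$ is a.s.\ bounded below on routes from the origin. This contradicts \eqref{lln}.
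\eop

\subsection{The lower bound on $c(\delta)$ for $d=2$}\label{sec-d2}

Fix $\theta\in[1/2,1)$ as in Proposition \ref{Ptravel}. Links are now cheap enough. But patching the unselected parts of $\Pi$ by straight segments, as in section \ref{sec-d3}, would still cost too much. We can do better for parts which carry few stops.

\begin{Lemma}\label{Llines}
Let $1\le\rho<w$ be powers of two, and let $\mu>0$. W.h.p., for every set $\mathcal S\subset\xi$ of at most $\mu V$ points there is a system of vertical lines with spacing $w$ such that any $N$ disjoint routes in $\Lambda$, with stops in $\mathcal S$ and ends on the lines, have total gain at most
\[ C\rho N+C(\rho^{\theta-1}+\mu\rho)V/w+o(V).\]
\end{Lemma}
\proof
For $j$ modulo $w/\rho$, let $\mathcal L_j$ consist of the lines $x_1\in j\rho+w\mathbb Z$, cut into segments of length $\rho$ and restricted to a bounded neighborhood of $\Lambda$. The rhombi on all these segments are disjoint. By Proposition \ref{Ptravel} and the law of large numbers, w.h.p.\ the sum of $Z$ over the segments of each $\mathcal L_j$ is at most $C\rho^{\theta-1}V/w$. Choose $j$ so that the rhombi of $\mathcal L_j\cup\mathcal L_{j+1}$ contain at most $2\mu\rho V/w$ points of $\mathcal S$. Our system is $\mathcal L_j$.

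Prolong each route along the lines so that its ends are endpoints of segments. The lines and the bottom side of $\Lambda$ form a connected graph. Taking as vertices the ends of the routes and of the lines, and the junctions, it has $2N+O(\sqrt V)$ edges. By Lemma \ref{Ldet}(b) we can join the routes into one, using each edge at most twice. Move every second traversal of a vertical edge to the adjacent line of $\mathcal L_{j+1}$, at cost $2\rho$. Then replace each segment used by the best route in its rhombus, discarding any stops of that route which belong to $\mathcal S$. Apply \eqref{nogain} to the result.
\eop

\proofof{Theorem \ref{T1}(a) for $d=2$}
Put
\[ \gamma=(1-\theta)/8,\qquad b=\gamma/6,\qquad a=\gamma b/6 .\]
Use Proposition \ref{Pkey} with $s=uk^{-1/2}$, where $k^{-\gamma}\le u\le1/2$. If $N\le Ck^{\gamma-1}V$, then $s^{-\theta}N\le Ck^{-1/2-2\gamma}V$. So such a family has total excess at least
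\begin{equation}\label{planar}
k^{-1/2}\bigl(c_*uM-Cu^2V\log^3k\bigr).
\end{equation}

Given small $\delta$, choose powers of two
\[ K\asymp\delta^{-1/(\gamma a)},\qquad w\asymp K^{1/2-4\gamma a},\qquad\rho\asymp K^a ,\]
and cut $\Pi$ into pieces as in section \ref{sec-d3}. Let $D(k)V$ be the number of stops on pieces with at most $k$ stops. Then $D(K)\ge\delta/2$ and $D(k)\le C\delta k/w$. Let $k$ be the least power of two such that
\[ D(k)\ge\sigma/2,\quad\mbox{where }\sigma:=\delta(k/K)^b .\]
Then $K^{1/3}\le k\le K$ and $\sigma\ge K^{-\gamma/4}$. Let $k_0$ be the largest power of two not exceeding $k^{1-\gamma}$. By minimality of $k$,
\[ D(k_0)\le\tfrac12\sigma k^{-\gamma b}\le\min(\sigma/4,\,K^{-2a}).\]

Call a piece \emph{light} if it is not narrow and has at most $k_0$ stops. At most $Ck^{\gamma-1}V$ pieces are not light, so the light pieces form at most $Ck^{\gamma-1}V$ maximal runs along $\Pi$. Take the lines given by Lemma \ref{Llines} for the set of stops on light pieces, with $\mu=K^{-2a}$. Cut each run at its first and last visits to the lines. A light piece is a bridge of width greater than $w$, so these visits occur in the first and last pieces of the run, and the two \emph{stubs} cut off are bridges. Now $\Pi$ is divided into three families.

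The first consists of the stubs and of the pieces with at most $k$ stops which are not light. It has at most $Ck^{\gamma-1}V$ members and at least $\sigma V/4$ stops. Apply \eqref{planar} with $u=\sigma/\log^4K$, which exceeds $k^{-\gamma}$. After narrow pieces are prolonged, the excess of this family is at least
\begin{equation}\label{main}
\frac{\sigma^2k^{-1/2}V}{C\log^4K}\ \ge\ \frac{\delta^2K^{-1/2}V}{C\log^4K}.
\end{equation}

The second consists of the pieces with more than $k$ stops. For each power of two $k'>k$, at most $CV/k'$ pieces have between $k'/2$ and $k'$ stops. Apply \eqref{planar} to these with $u=(k')^{-\gamma}$, and sum over $k'$. After prolongation, the gain of this family is at most $Ck^{-1/2-2\gamma}V\log^3K$.

The third consists of the middle parts of the runs. By Lemma \ref{Llines} its gain is at most
\[ C\rho k^{\gamma-1}V+CK^{-8\gamma a}V/w+o(V)\le Ck^{-1/2-2\gamma}V+CK^{-1/2-4\gamma a}V .\]
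Finally, the prolongations cost at most $CK^{-1/2-4\gamma a}V$.

Since $k^{-2\gamma}\le K^{-2\gamma/3}$ and $\sigma^2\ge K^{-\gamma/2}$, the terms containing $k^{-1/2-2\gamma}$ are small compared with the left side of \eqref{main}. Since $\delta^2\asymp K^{-2\gamma a}$, the terms containing $K^{-1/2-4\gamma a}$ are small compared with the right side. So \eqref{Pi} gives
\[ c(\delta)-c_*\ge\delta K^{-1/2}/(C\log^4K), \]
which is at least a fixed power of $\delta$ for small $\delta$.
\eop

\subsection{The optimal path is sparse}\label{sec-sparse}

Call an event \emph{negligible} if its probability decays faster than every power of $m$. It is convenient to allow fewer than $m$ stops, at a price. For a large constant $B\ge4c_*$ define
\[ S_m(x)=\min\{\ell(\pi)+B(m-|\pi|):\ \pi\mbox{ starts at }x,\ |\pi|\le m\},\qquad S_m=S_m(0).\]
Only routes of length at most $Bm$ matter, so Lemma \ref{Lconc} applies to $Bm-S_m$.

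\begin{Lemma}\label{Lsoft}
If $B$ is large enough, then outside a negligible event
\[ T_m=S_m\le c_*m+Cm^{3/4}.\]
\end{Lemma}
\proof
Let $p$ be the probability that some route starting in a given unit cube has $m$ stops and length at most $c_*m+m^{3/4}$. Cut the path attaining $T_{jm}$ into $j$ sections of $m$ stops, and let $j\to\infty$. By \eqref{lln}, with probability tending to $1$ the total length is at most $(c_*m+1)j$. In that case at least $jm^{-1/4}/C$ sections have length at most $c_*m+m^{3/4}$, and there are at most $(Cm)^{dj}$ possible sequences of starting cubes. The BK inequality gives
\[ 2^j(Cm)^{dj}p^{\,jm^{-1/4}/C}\ge1/2 ,\]
so $p\ge\exp(-Cm^{1/4}\log m)$. Lemma \ref{Lconc} now gives $ES_m\le c_*m+Cm^{3/4}$, and then the stated bound on $S_m$.

When that bound holds, the route attaining $S_m$ has at least $m/2$ stops. Suppose it has fewer than $m$. Then every point of $\xi$ within distance $B/3$ of it is a stop, since otherwise a detour would pay. Tile space by cubes of side $B/(10\sqrt d)$. Any unvisited cube touching a visited one must be empty. Outside a negligible event the route visits at least $\sqrt m$ cubes. Their exterior boundary is then a connected set \cite{Ti} of at least $m^{1/4}/C$ empty cubes surrounding the origin. There are at most $C^j$ connected sets of $j$ cubes surrounding the origin, so for large $B$ this is negligible.
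\eop

Let $A\ge1$ be as in Theorem \ref{T1}(a), and put
\[ r=\lfloor m^{1/(8d)}\rfloor,\qquad\eps=r^{-1/(4d)} .\]
Let $\pi$ attain $S_m$. Call a cube of the $r$-grid \emph{crowded} if it contains more than $C_1\eps^{1/A}r^d$ stops of $\pi$, where $C_1$ is a large constant.

\begin{Lemma}\label{Lsparse}
Outside a negligible event there are at most $Cm^{3/4}$ crowded cubes, and each contains at most $2r^d$ points of $\xi$.
\end{Lemma}
\proof
For a cube of side $r$, let $\Psi$ be the maximum of $\eps|\pi'|-H(\pi')$ over routes $\pi'$ in the cube with at most $2r^d$ stops. Let $\delta r^d$ and $\bar\ell$ be the mean number of stops and the mean length of the optimizer. Joining the optimizers in a large array of cubes costs $Cr$ per cube. Hence $\bar\ell+Cr\ge\delta c(\delta)r^d$, and by Theorem \ref{T1}(a)
\[ E\Psi\le\delta(\eps-\delta^A/C)r^d+Cr\le C\eps^{1+1/A}r^d .\]
By Lemma \ref{Lconc}, outside a negligible event every grid cube within distance $Bm$ of the origin has $\Psi\le C\eps^{1+1/A}r^d$ and contains at most $2r^d$ points.

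In a crowded cube, consider the passages of $\pi$ through the cube which carry a stop. All but at most two of their ends are on the boundary. By Lemma \ref{Ldet}(c) the ends lie on a connected graph of length at most $Cr^{d-1/(d-1)}\le C\eps^2r^d$. Patching the passages into a single route and using the bound on $\Psi$, we see that their total excess is at least $(C_1-C)\eps^{1+1/A}r^d$.

Now remove these passages from $\pi$, in all crowded cubes, and close the gaps along the same graphs using Lemma \ref{Ldet}(b). If $C_1$ is large, the excess falls by at least $1$ per crowded cube. Initially $H(\pi)\le S_m-c_*m\le Cm^{3/4}$. Outside a negligible event the final excess is at least $-m^{3/4}$, by Lemma \ref{Ltail}(b).
\eop

\proofof{Theorem \ref{T1}(c)}
By Lemmas \ref{Lsoft} and \ref{Lsparse}, outside a negligible event at most $Cm^{7/8}$ stops of the optimal path lie in crowded cubes. So the path visits grid cubes of total volume at least $m\eps^{-1/A}/C$. Since $\eps^{-1}$ grows like a power of $m$ and $r=o(m^{1/d})$, the claim follows.
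\eop

\subsection{The variance of $T_m$}\label{sec-var}

We use Talagrand's inequality \cite{Ta}. If $F$ is a bounded function of countably many independent fair bits, and $\Delta_iF$ is the change in $F$ when bit $i$ is flipped, then
\begin{equation}\label{tal}
\var(F)\le C\sum_i\frac{\|\Delta_iF\|_2^2}{1+\log(\|\Delta_iF\|_2/\|\Delta_iF\|_1)} .
\end{equation}

\proofof{Theorem \ref{T1}(b)}
Let $F$ be the average of $S_m(x)$ over $x\in I=\{0,\dots,r-1\}^d$. Then $|F-S_m|\le Cr$. Visiting the $m$ points nearest the origin shows $ET_m^4\le m^C$, so $\|T_m-S_m\|_2\to0$ by Lemma \ref{Lsoft}. It is therefore enough to bound $\var(F)$.

For $z\in\mathbb Z^d$ let $N_z$ be the number of points in the unit cube at $z$. Let $a_z$ be the proportion of $x\in I$ for which the route attaining $S_m(x)$ has a stop in that cube. By translation invariance $Ea_z=Ea'_z$, where $a'_z$ is the proportion of $x\in I$ for which $\pi$ has a stop in the cube at $z-x$. We always have $a'_z\le1$ and $\sum_za'_z\le m$. By Lemma \ref{Lsparse}, outside a negligible event $a'_z\le C\eps^{1/A}$ for all but $Cm^{7/8}$ values of $z$. So for some $\eta>0$
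\begin{equation}\label{infl}
\sum_z(Ea_z)^2\le E\sum_z(a'_z)^2\le Cm^{1-4\eta}.
\end{equation}

Generate $N_z$ from a uniform variable $U_z$ by the inverse distribution function. Take the points in the cube to be the first $N_z$ terms of an independent uniform sequence. Our bits are the binary digits of the $U_z$ and of all the coordinates. Each $\Delta_iF$ has a symmetric distribution, so we need only bound increases of $F$.

Flipping the $j$th digit of a coordinate of one of the $N_z$ points increases $F$ by at most $2^{1-j}a_z$. Flipping the $j$th digit of $U_z$ can increase $F$ only if it lowers $N_z$, and then by at most $BN_za_z$. Given the points, with $N_z=n\ge1$, this has probability at most $\min(1,2^{-j}e\,n!)$. The sum of these probabilities over $j$ is at most $Cn^2$. Summing over the bits of cube $z$,
\[ \sum_i\|\Delta_iF\|_2^2\le CE[a_zN_z^4],\qquad\sum_i\|\Delta_iF\|_1\le CE[a_zN_z^3].\]

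A route of length at most $Bm$ lies in a connected set of at most $Cm$ unit cubes. The maximum of $\sum N_z^4$ over such sets containing a given cube has mean at most $Cm$, by the linear bound for greedy lattice animals \cite{Ma}. So the sum of $\|\Delta_iF\|_2^2$ over all bits is at most $Cm$.

Only $O(m^d)$ cubes affect $F$. Splitting according to whether $N_z\le\log m$, and using \eqref{infl}, the sum of $\|\Delta_iF\|_1^2$ over all bits is at most $Cm^{1-3\eta}$.

In \eqref{tal}, the bits with $\|\Delta_iF\|_2\ge m^\eta\|\Delta_iF\|_1$ contribute at most $Cm/\log m$. The others contribute at most $Cm^{2\eta}m^{1-3\eta}$.
\eop

\section{Final Remarks}

\subsection{Disjoint occurrence and change of measure}

Proposition \ref{Pkey} uses few features of the model: the BK inequality, independence across hyperplanes, concentration on the scale $\sqrt k$, and a perturbation which improves every path at first order in $s$ at an entropy cost of second order. Greedy lattice paths with Gaussian weights have all of these, with a shift of the weights in place of the contraction. We therefore expect the argument for $d\ge3$ to carry over, though we have not checked the details. Some assumption on the weights is needed. If the largest weight is an atom whose sites percolate, one expects optimal paths of positive density, and no such perturbation exists. The planar argument also uses rotation invariance, in section \ref{sec-travel}.

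\begin{thebibliography}{99}

\bibitem{AH} E.~A\"{\i}d\'ekon and Y.~Hu. Average-weight percolation on the complete graph. arXiv:2512.23266, 2025.

\bibitem{AW} M.~Aizenman and J.~Wehr. Rounding effects of quenched randomness on first-order phase transitions. \emph{Comm. Math. Phys.}, 130:489--528, 1990.

\bibitem{Al} D.J. Aldous. Percolation-like scaling exponents for minimal paths and trees in the stochastic mean field model. \emph{Proc. R. Soc. Lond. Ser. A}, 461:825--838, 2005.

\bibitem{AK} D.J. Aldous and M.~Krikun. Percolating paths through random points. arXiv:math/0509492, 2005.

\bibitem{AB} S.~Armstrong and A.~Bou-Rabee. Fluctuation bounds for rotationally invariant first-passage percolation. arXiv:2610.42124, 2026.

\bibitem{BSS} R.~Basu, V.~Sidoravicius, and A.~Sly. Rotationally invariant first passage percolation: breaking the $n/\log n$ variance barrier. arXiv:2604.01214, 2026.

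\bibitem{BKS} I.~Benjamini, G.~Kalai, and O.~Schramm. First passage percolation has sublinear distance variance. \emph{Ann. Probab.}, 31:1970--1978, 2003.

\bibitem{vdB} J.~van den Berg. A note on disjoint-occurrence inequalities for marked Poisson point processes. \emph{J. Appl. Probab.}, 33:420--426, 1996.

\bibitem{BK} J.~van den Berg and H.~Kesten. Inequalities with applications to percolation and reliability. \emph{J. Appl. Probab.}, 22:556--569, 1985.

\bibitem{BDG} M.~Bernstein, M.~Damron, and T.~Greenwood. Sublinear variance in Euclidean first-passage percolation. \emph{Stochastic Process. Appl.}, 130:5060--5099, 2020.

\bibitem{CCFS} J.T. Chayes, L.~Chayes, D.S. Fisher, and T.~Spencer. Finite-size scaling and correlation lengths for disordered systems. \emph{Phys. Rev. Lett.}, 57:2999--3002, 1986.

\bibitem{DHS} M.~Damron, J.~Hanson, and P.~Sosoe. Sublinear variance in first-passage percolation for general distributions. \emph{Probab. Theory Related Fields}, 163:223--258, 2015.

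\bibitem{Di} J.~Ding. Scaling window for mean-field percolation of averages. \emph{Ann. Probab.}, 41:4407--4427, 2013.

\bibitem{DG} J.~Ding and S.~Goswami. Percolation of averages in the stochastic mean field model: the near-supercritical regime. \emph{Electron. J. Probab.}, 20, 2015.

\bibitem{HW} J.M. Hammersley and D.J.A. Welsh. Further results on the rate of convergence to the connective constant of the hypercubical lattice. \emph{Quart. J. Math.}, 13:108--110, 1962.

\bibitem{Ka} R.M. Karp. Probabilistic analysis of partitioning algorithms for the traveling-salesman problem in the plane. \emph{Math. Oper. Res.}, 2:209--224, 1977.

\bibitem{Ma} J.B. Martin. Linear growth for greedy lattice animals. \emph{Stochastic Process. Appl.}, 98:43--66, 2002.

\bibitem{Ta} M.~Talagrand. On Russo's approximate zero-one law. \emph{Ann. Probab.}, 22:1576--1587, 1994.

\bibitem{Ti} \'A.~Tim\'ar. Boundary-connectivity via graph theory. \emph{Proc. Amer. Math. Soc.}, 141:475--480, 2013.

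\bibitem{Wu} L.~Wu. A new modified logarithmic Sobolev inequality for Poisson point processes and several applications. \emph{Probab. Theory Related Fields}, 118:427--438, 2000.

\end{thebibliography}

\end{document}
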